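\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url,enumerate}
\usepackage[boxruled,lined,linesnumbered]{algorithm2e}

\newenvironment{proof}{\par\noindent{\bf Proof:}}{\mbox{}\hfill$\Box$\\}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{Strongly connected components in the fault tolerant model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baswana, Choudhary and Roditty showed that a directed graph $G$ with $n$ vertices and $m$ edges can be
preprocessed in $O(2^kn^2m)$ time into a data structure of size $O(2^kn^2)$ that reports the strongly connected
components (SCCs) of $G\setminus F$ in $O(2^kn\log^2 n)$ time, for any set $F$ of at most $k$ edges or vertices.
We give a short proof of this theorem, which also lowers the query time to $O(2^kn)$.

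The query algorithm takes the union of a DFS forest and at most $k+1$ stored subgraphs, deletes $F$, and runs a
textbook SCC algorithm once. The proof rests on two observations. First, at the cost of one additional fault, a
fault tolerant reachability subgraph for a single source serves all prefixes of a list of sources. Second, if the
vertices are listed in DFS postorder and the list is cut at the heads of the failed edges, then every SCC is
held together by the forest and two such subgraphs.
\end{abstract}


\section{Introduction}

The strongly connected components (SCCs) of a directed graph $G=(V,E)$ with $n=|V|$ and $m=|E|$ can be found in
$O(m+n)$ time~\cite{Tarjan72,Sharir81}. In the fault tolerant model we may preprocess $G$. We are then given a set
$F$ of at most $k$ failed edges or vertices, and must report the SCCs of $G\setminus F$, preferably in time that
does not depend on $m$. Baswana, Choudhary and Roditty~\cite{BCR-SCC} achieved query time $O(2^kn\log^2n)$, using
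$O(2^kn^2)$ space and $O(2^kn^2m)$ preprocessing time.

We give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{T-main}
Given a directed graph $G$ and an integer $k\ge1$, one can build in $O(2^kn^2m)$ time a data structure of size
$O(2^kn^2)$ from which the SCCs of $G\setminus F$ can be computed in $O(2^kn)$ time, for every set $F$ of at most
$k$ edges or vertices. Both algorithms are deterministic.
\end{theorem}

For fixed $k$ the query time is linear in the size of the output. To our knowledge this is new for $k\geq2$.

Like the proof in~\cite{BCR-SCC}, ours starts from the $k$-fault tolerant reachability subgraph ($k$-FTRS)
of~\cite{BCR-FTRS}, a sparse subgraph that preserves reachability from one source. The proof in~\cite{BCR-SCC} goes on
to restrict a $k$-FTRS to suitable vertex subsets, find the SCCs that meet a path by divide and conquer, apply this
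procedure along a heavy path decomposition, and bound the total cost by a charging argument. We replace all of this
with three short lemmas (Lemmas~\ref{lemma:dfs}, \ref{lemma:prefix} and~\ref{lemma:main}). The appendix also proves
the $k$-FTRS theorem, so the paper relies only on textbook facts about depth first search (DFS) and maximum flow.

\subsection{An overview of our result}

Number the vertices in the postorder of a DFS forest $T$ of $G$. Let $r$ be the largest vertex of an SCC of
$G\setminus F$. If we knew $r$ in advance, one $k$-FTRS out of $r$ and one into $r$ would preserve this SCC. But
there may be $n$ such vertices $r$, and we cannot afford two subgraphs for each.

The heads of the failed edges cut the numbers $1,\ldots,n$ into at most $k+1$ blocks. Let $[p+1,q]$ be the block
containing $r$. A tree path inside a block contains no failed edge, and this lets us aim at an interval instead of
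at $r$ itself. To get from a vertex $v$ of the SCC to $r$, it is enough to reach \emph{any} vertex of $[r,q]$ without
going above $q$: such a path must meet an ancestor of $r$, from which we descend in $T$. To get from $r$ to a vertex
$v\le p$ of the SCC, it is enough to reach $v$ from \emph{any} vertex of $[p+1,r]$, since all of these are descendants of $r$.

As $r$ varies within the block, these intervals are prefixes of two fixed lists, namely $(q,q-1,\ldots)$ and
$(p+1,p+2,\ldots)$. A single sparse subgraph can serve all prefixes of a list. We feed the list from a new path,
and spend one additional fault on cutting that path where the prefix ends. Hence two subgraphs per block suffice.

\subsection{Related work}

For $k=1$, Georgiadis, Italiano and Parotsidis~\cite{GIP} obtained $O(n)$ space and query time. For general $k$,
the work following~\cite{BCR-SCC} has looked for one sparse subgraph that has the same SCCs as $G$ under every $F$.
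Chakraborty and Choudhary~\cite{CC} gave one with $\widetilde O(k2^kn^{2-1/k})$ edges. Hoppenworth, Saranurak and
Wang~\cite{HSW} combined the $k$-FTRS with a directed expander hierarchy to obtain $O(k4^kn\log n)$ edges in $n^{O(k)}$
time, or $O(8^kn\log^{5/2}n)$ edges in $\mathrm{poly}(2^kn)$ time. For fixed $k$ these results save space, but
they do not imply the bounds of~\cite{BCR-SCC} for general $k$. Lee and Fan~\cite{LF} showed that such a subgraph may need
$\Omega(n\log n)$ edges already for $k=2$. Our subgraph avoids this lower bound because it depends on $F$.
Anand, Saranurak and Wang~\cite{ASW} study the problem of only deciding whether $G\setminus F$ is strongly connected.

Several ingredients of our proof have precedents. Lemma~\ref{lemma:dfs} is a form of the classical property of DFS
behind the linear time SCC algorithms~\cite{Tarjan72,Sharir81}; compare the ``forefather'' argument in~\cite{CLR}.
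A DFS tree and nested reachability sets are central to~\cite{BCR-SCC}, where a static algorithm is also run on a union of
stored subgraphs in order to handle insertions. A sparse subgraph that preserves the SCCs induced by every prefix
of a list, without faults, is used in~\cite{CC} for the case $k=1$. Failing an edge of a path in order to select a
position on it is a familiar device in lower bounds~\cite{CC,LF}.

\subsection{Organization of the paper}

Section~\ref{section:prelim} fixes notation and recalls what we need about the $k$-FTRS and DFS.
Section~\ref{section:prefix} treats the prefixes of a list. Section~\ref{section:main} gives the algorithm and
proves Theorem~\ref{T-main}. Appendix~\ref{section:ftrs} constructs a $k$-FTRS.


\section{Preliminaries}
\label{section:prelim}

The input graph has no loops or parallel edges. An isolated vertex is always an SCC by itself, so we set such
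vertices aside and assume $n\le 2m$.

It suffices to treat edge failures, by the standard splitting of vertices. Replace each vertex $v$ by an edge
$(v^-,v^+)$ and each edge $(u,v)$ by $(u^+,v^-)$, and let the failure of $v$ be the failure of $(v^-,v^+)$. Two surviving
vertices $u,v$ are strongly connected exactly when $u^-,v^-$ are, and $n$ and $m$ grow by constant factors.

We use the following notation.
\begin{itemize}
\item $T$:~ A DFS forest of $G$, with edges directed from parent to child. Every vertex counts as its own ancestor
and descendant.
\item $V=\{1,\ldots,n\}$:~ The vertices, numbered in the order in which the DFS finishes them (postorder).
\item $[a,b]$:~ The set of vertices $v$ with $a\le v\le b$.
\item $G_q$:~ The graph on $V$ formed by those edges of $G$ whose head is at most $q$. The head of $(u,v)$ is $v$.
\item $H\setminus F$:~ The graph $H$ without those edges of $F$ that it contains.
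\end{itemize}

\begin{definition}[$k$-FTRS]
A subgraph $H$ of a directed graph $D$ is a $k$-FTRS for a source $s$ if, for every set $F$ of at most $k$ edges,
$s$ reaches the same vertices in $H\setminus F$ as in $D\setminus F$.
\end{definition}

\begin{theorem}[\cite{BCR-FTRS}; see Appendix~\ref{section:ftrs}]\label{theorem:ftrs}
For any directed graph with $n$ vertices and $m$ edges, any source and any $k\geq1$, a $k$-FTRS in which every
in-degree is at most $2^k$ can be computed in $O(2^kn(m+n))$ time.
\end{theorem}

We need two textbook facts about postorder. The descendants of a vertex $y$ form an interval that ends at $y$; in
particular, the numbers decrease along every tree path. Also, if $(u,w)$ is an edge with $u<w$, then $w$ is an ancestor of
$u$, because when $u$ finishes, $w$ has been discovered and has not finished.

\begin{lemma}\label{lemma:dfs}
If $y$ is the largest vertex on some path from $x$ to $y$ in $G$, then $y$ is an ancestor of every vertex of $[x,y]$.
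\end{lemma}
\begin{proof}
Let $[a,y]$ be the set of descendants of $y$. If $x<a$, then the path has an edge $(u,w)$ with $u<a\le w\le y$.
Here $u$ is a descendant of $w$, and $w$ is a descendant of $y$, which contradicts $u<a$. So $[x,y]\subseteq[a,y]$.
\end{proof}


\section{Reachability from the prefixes of a list}
\label{section:prefix}

We say that a set of vertices reaches $v$ if one of its members does. The next lemma shows that one subgraph
preserves reachability from a whole nested family of sets.

\begin{lemma}\label{lemma:prefix}
Let $D$ be a directed graph with $n$ vertices and at most $m$ edges, let $(s_1,\ldots,s_\ell)$ be a list of distinct
vertices, and let $j\ge0$. In $O(2^jn(m+n))$ time we can compute a subgraph $H$ of $D$, with at most $2^{j+1}n$ edges,
that has the following property. For every $i\in\{1,\ldots,\ell\}$ and every set $F$ of at most $j$ edges, the set
$\{s_1,\ldots,s_i\}$ reaches the same vertices in $H\setminus F$ as in $D\setminus F$.
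\end{lemma}
\begin{proof}
Add to $D$ a path $a_1\to a_2\to\cdots\to a_{\ell+1}$ of new vertices, and the edges $(a_i,s_i)$ for $1\le i\le\ell$.
Compute a $(j+1)$-FTRS of this graph for the source $a_1$ by Theorem~\ref{theorem:ftrs}, and obtain $H$ from it by
removing the new vertices. The bounds on size and time follow.

Suppose that $\{s_1,\ldots,s_i\}$ reaches $v$ in $D\setminus F$. Then $a_1$ reaches $v$ in the enlarged graph after
the failure of $F\cup\{(a_i,a_{i+1})\}$. So the $(j+1)$-FTRS has a path from $a_1$ to $v$ that avoids these edges.
This path enters $D$ at one of $s_1,\ldots,s_i$, and from there on it lies in $H\setminus F$.
\end{proof}


\section{Main Algorithm}
\label{section:main}

The data structure consists of $T$ and a subgraph $H(q,j)$ of $G_q$ for each $1\le q\le n$ and $0\le j\le k$.
To obtain $H(q,j)$ we apply Lemma~\ref{lemma:prefix} twice with parameter $j$:
\begin{itemize}
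\item to the reverse of $G_q$ with the list $(q,q-1,\ldots,1)$, after which we reverse the edges back;
\item to $G_q$ with the list $(q+1,q+2,\ldots,n)$.
\end{itemize}
We let $H(q,j)$ be the union of the two results. Thus, whenever at most $j$ edges of $F$ lie in $G_q$, the following
hold for all vertices $v$ and $r$.
\begin{enumerate}[(a)]
\item If $v$ reaches a vertex of $[r,q]$ in $G_q\setminus F$, then $v$ reaches a vertex of $[r,q]$ in $H(q,j)\setminus F$.
\item If $[q+1,r]$ reaches $v$ in $G_q\setminus F$, then $[q+1,r]$ reaches $v$ in $H(q,j)\setminus F$.
\end{enumerate}
A query is answered by Algorithm~\ref{algo:main}.

\begin{algorithm}[!ht]
$Q\gets\{n\}\cup\{\text{heads of the edges of }F\}$\;
\lForEach{$q\in Q$}{$j_q\gets$ the number of edges of $F$ whose head is at most $q$}
$H\gets T\cup\bigcup_{q\in Q}H(q,j_q)$\;
Return the SCCs of $H\setminus F$, computed by a linear time algorithm\;
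\caption{Report-SCCs($F$)}
\label{algo:main}
\end{algorithm}

\subsection{Proof of correctness}

\begin{lemma}\label{lemma:main}
The graphs $H\setminus F$ and $G\setminus F$ have the same SCCs.
\end{lemma}
\begin{proof}
Let $S$ be an SCC of $G\setminus F$, let $r$ be its largest vertex, and let $v\in S$. Since $H$ is a subgraph of $G$,
it suffices to show that $v$ and $r$ reach each other in $H\setminus F$. Fix a path $P$ from $v$ to $r$ and a path $P'$
from $r$ to $v$ in $G\setminus F$. Both stay inside $S$, so $r$ is the largest vertex on each.

Let $p$ and $q$ be the consecutive elements of $Q\cup\{0\}$ with $p<r\le q$. No failed edge has its head strictly
between $p$ and $q$. The edges of a tree path from $y$ to $z$ have their heads in $[z,y-1]$. Therefore:
\begin{equation}
\text{if $y$ is an ancestor of $z$ and $p<z\le y\le q$, then $y$ reaches $z$ in $T\setminus F$.}\tag{$*$}
\end{equation}

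\emph{From $v$ to $r$.} The path $P$ lies in $G_q\setminus F$. By (a), $H(q,j_q)\setminus F$ contains a path from $v$
to a vertex of $[r,q]$. Let $y$ be the largest vertex on this path. The path starts at $v\le q$ and lies in $G_q$, so
$r\le y\le q$. Since $r\in[v,y]$, Lemma~\ref{lemma:dfs}, applied to the portion from $v$ to $y$, shows that $y$ is an
ancestor of $r$. By $(*)$ we can continue from $y$ to $r$.

\emph{From $r$ to $v$.} By Lemma~\ref{lemma:dfs} applied to $P$, the vertex $r$ is an ancestor of every vertex of
$[v,r]$. If $v>p$, we are done by $(*)$. Otherwise $p\ge1$, so $p\in Q$. Consider the portion of $P'$ from its last
vertex greater than $p$ to its end. It starts in $[p+1,r]$ and lies in $G_p\setminus F$. By (b), some $z\in[p+1,r]$
reaches $v$ in $H(p,j_p)\setminus F$. As $z\in[v,r]$, the vertex $r$ is an ancestor of $z$, and it reaches $z$ by $(*)$.
\end{proof}

\subsection{Analysis of time and space}

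By Lemma~\ref{lemma:prefix}, $H(q,j)$ has at most $2^{j+2}n$ edges and is computed in $O(2^jnm)$ time. Summing over
$j\le k$ and $q\le n$ gives $O(2^kn^2)$ space and $O(2^kn^2m)$ preprocessing time.

In a query, $Q$ and the numbers $j_q$ are found in $O(n+k)$ time by counting. Distinct heads $q$ have distinct values
$j_q\in\{1,\ldots,k\}$, and $j_n\le k$. Hence
$$\sum_{q\in Q}2^{j_q}\le(2+4+\cdots+2^k)+2^k<3\cdot2^k ,$$
so the graphs whose union is $H$ have at most $n+12\cdot2^kn$ edges in total. We keep an $n\times n$ table in which the
edges of $F$ are marked for the duration of the query, so each edge is tested for failure in constant time.
Thus $H\setminus F$ is assembled, and its SCCs are computed, in $O(2^kn)$ time.
Together with Lemma~\ref{lemma:main}, this proves Theorem~\ref{T-main}.


\appendix
\section{Construction of a $k$-FTRS}
\label{section:ftrs}

For completeness we prove Theorem~\ref{theorem:ftrs}. The construction is that of Baswana, Choudhary and
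Roditty~\cite{BCR-FTRS}. We verify it by the uncrossing argument familiar from important separators~\cite{Marx}; see
\cite{LMSZ,HSW} for related arguments. We claim no novelty for this appendix.

For a vertex set $X$, let $d(X)$ be the number of edges leaving $X$. Recall that
$d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y)$. Fix a sink $t$ and a set $S$ with $t\notin S$. Among the sets that contain $S$ and
avoid $t$, those that minimize $d$ have a unique largest member $A(S)$, the \emph{farthest minimum cut}. It consists of
the vertices that cannot reach $t$ in the residual graph of a maximum flow from $S$ to $t$.

\begin{lemma}\label{lemma:prune}
Let $D$ be a directed graph with $M$ vertices and edges in total, in which a source $s$ has out-degree at most $1$ and
all out-degrees are at most $2$. Let $t\ne s$. In $O(2^kM)$ time we can delete all but at most $2^k$ of the edges entering
$t$, so that the resulting graph $D'$ is a $k$-FTRS of $D$ for $s$.
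\end{lemma}
\begin{proof}
All cuts are taken in $D$. Put $S_0=\{s\}$. For $i=0,\ldots,k$, let $A_i=A(S_i)$, and let $S_{i+1}$ consist of $A_i$ and the
heads, other than $t$, of the edges leaving $A_i$. An edge leaving $S_{i+1}$ either goes from $A_i$ to $t$ or starts at one of
these heads. So $d(A_{i+1})\le d(S_{i+1})\le2d(A_i)$, and hence $d(A_i)\le2^i$. The $k+1$ maximum flows therefore take
$O(2^kM)$ time in total by augmenting paths.

The last flow gives $d(A_k)$ edge-disjoint simple paths from $S_k$ to $t$, each of which leaves $A_k$ exactly once. So
every edge $e$ leaving $A_k$ is the first edge of a path $P_e$ to $t$ that never returns to $A_k$, and these paths are
edge-disjoint. Obtain $D'$ by deleting every edge that enters $t$ and lies on no $P_e$.

Let $|F|\le k$. It suffices to show that if $s$ reaches $t$ in $D\setminus F$, then it does so in $D'\setminus F$. Indeed,
a simple path from $s$ that uses a deleted edge passes through $t$, and uses no deleted edge afterwards.
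So let $P$ be a simple path from $s$ to $t$ in $D\setminus F$, let $R$ be the set reached by $s$ in $D'\setminus F$, and
suppose that $t\notin R$. Then all other vertices of $P$ are in $R$, and the last edge $(u,t)$ of $P$ was deleted.
No edge leaving $A_k$ was deleted, so $u\notin A_k$.

Put $X_i=R\cap A_i$. Since $P$ leaves $X_0$, we have $d(X_0)\ge1$. For $i<k$, the first vertex of $P$ outside $A_i$ comes no
later than $u$, so it lies in $R\cap S_{i+1}\subseteq X_{i+1}$. Thus $X_{i+1}\cup A_i$ strictly contains $A_i$ and avoids
$t$, which gives $d(X_{i+1}\cup A_i)>d(A_i)$. As $X_{i+1}\cap A_i=X_i$, we get
$$d(X_i)\le d(X_{i+1})+d(A_i)-d(X_{i+1}\cup A_i)<d(X_{i+1}).$$
Hence $d(X_k)\ge k+1$.

Now every edge of $D'$ that leaves $R$ is in $F$. Let $e$ be an edge leaving $X_k$. If its head is in $A_k$, then $e$ is an
edge of $D'$ that leaves $R$, so $e\in F$. Otherwise $P_e$ leads from $R$ to $t$ in $D'$, so it contains an edge of $F$, and the
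head of that edge is outside $A_k$. Different edges $e$ yield different edges of $F$. So $|F|\ge k+1$, a contradiction.
\end{proof}

To deduce Theorem~\ref{theorem:ftrs}, add a new source with a single edge to the old one. For each original vertex $u$, with
outgoing edges $e_1,\ldots,e_h$, add a path $u\to u_1\to\cdots\to u_h$ through new vertices, and move the tail of $e_i$ to
$u_i$. The new graph has size $O(m+n)$ and meets the degree conditions of Lemma~\ref{lemma:prune}. After the failure of
any set of original edges, reachability between original vertices is the same in the two graphs. Apply
Lemma~\ref{lemma:prune} to each of the $n$ original vertices in turn, always in the current graph. A $k$-FTRS of a $k$-FTRS is
again a $k$-FTRS, so the original edges that remain form the required subgraph. The total time is $O(2^kn(m+n))$.


\end{document}
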